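\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}{Assumption}
\newenvironment{prf}[1]{\par\noindent{\bf Proof of #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\dB}{\dot B}
\newcommand{\dF}{\dot F}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Time global maximal $L^1$-regularity]
{Time global maximal $L^1$-regularity for parabolic initial-boundary
value problems with large coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
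\thanks{AMS Subject Classification: primary 35K20, secondary 35B65, 46E35.\\
Keywords: maximal $L^1$-regularity, measurable coefficients, Besov spaces,
boundary traces, the Dirichlet problem, the Neumann problem.}

\begin{abstract}
We prove time global maximal $L^1$-regularity in $\dB^s_{p,1}(\R^n_+)$ for
second order parabolic equations with inhomogeneous Dirichlet or Neumann data.
The coefficients are only measurable in time. Their $x$-dependent part ranges
over an arbitrary compact subset of the critical space $\dB^{n/q}_{q,1}$ and
need not be small. We determine the exact class of boundary data, and show that
it is strictly larger than the class of Ogawa and Shimizu. For coefficients
independent of $x$, the Dirichlet result holds for all $1\le p\le\infty$ and
$-2+1/p<s<1/p$. An example shows that the global estimate fails if compactness
is replaced by bounded uniform continuity in time. The proof combines Green
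function bounds with an approximation of solutions by affine functions at
large times.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper studies estimates in $L^1(0,\infty)$ in time for parabolic
equations with variable coefficients in the half-space
$\R^n_+=\{(x',x_n);\,x'\in\R^{n-1},\,x_n>0\}$, $n\ge2$.

An evolution equation $u'+\mathcal A(t)u=f$ in a Banach space $X$ has maximal
$L^\rho$-regularity if each of the two terms on the left is controlled in
$L^\rho(0,T;X)$ by the data. For $1<\rho<\infty$, boundary value problems and
their optimal data are treated by Weidemaier \cite{Wd} and
Denk--Hieber--Pr\"uss \cite{DHP}. For $\rho=1$ one works in real interpolation
spaces, following Da Prato--Grisvard \cite{DG}. Homogeneous Besov spaces then
allow $T=\infty$; see Danchin--Mucha \cite{DM} and
Danchin--Hieber--Mucha--Tolksdorf \cite{DHMT}. Independence of $T$ is what
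makes such estimates useful for global existence.

We consider the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
 &Lu\equiv\pt_tu-a(t,x):\N^2u=f, &&t>0,\ x\in\R^n_+,\\
 &\gamma_mu\equiv\pt_n^mu|_{x_n=0}=g, &&t>0,\ x'\in\R^{n-1},\\
 &u|_{t=0}=u_0, &&x\in\R^n_+,
\end{aligned}\right.
\end{equation}
where $a:\N^2=\sum_{i,j}a_{ij}\pt_i\pt_j$. The case $m=0$ is the Dirichlet
problem and the case $m=1$ is the Neumann problem.

\subsection{The Dirichlet boundary condition}
Our starting point is the sufficiency part of the main theorem of
Ogawa--Shimizu \cite{OS}. We use the numbering of the arXiv version.

\begin{prop}[{\cite[Theorem 1.2]{OS}}]\label{prop;OS}
Let $m=0$, $1<p<\infty$ and $-1+1/p<s\le0$. Let $a=A+b(t,x)$ be uniformly
elliptic with a constant matrix $A$. Suppose that
$u_0\in\dB^s_{p,1}(\R^n_+)$, $f\in L^1(\R_+;\dB^s_{p,1}(\R^n_+))$ and
\begin{equation}\label{OSclass}
 g\in\dF^{1-1/2p}_{1,1}(\R_+;\dB^s_{p,1}(\R^{n-1}))
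 \cap L^1(\R_+;\dB^{s+2-1/p}_{p,1}(\R^{n-1})).
\end{equation}
{\rm(1)} If $b=0$, then \eqref{P} has a solution whose derivatives $\pt_tu$
and $\N^2u$ are bounded in $L^1(\R_+;\dB^s_{p,1}(\R^n_+))$ by the data.

\noindent{\rm(2)} If $b\in BUC(\R_+;\dB^{n/q}_{q,1}(\R^n_+))$ with
$1\le q<\infty$ and $s>-n/q$, then the same holds on finite intervals $(0,T)$,
with a constant depending on $T$.
\end{prop}

The bound stated in \cite{OS} for (2) grows exponentially in $T$, as does the
whole space bound of \cite{OS16}. Several results have since been obtained for
constant coefficients. Shibata--Watanabe \cite{SW} treat the Stokes system with
inhomogeneous free boundary conditions for $1<p<\infty$ and $-1+1/p<s<1/p$.
Breit--Gaudin \cite{BG} include $p=1,\infty$ for the Stokes--Dirichlet problem.
Chen--Liang--Tsai \cite{CLT} sharpen the companion estimate of \cite{OS} for
the heat equation in $L^1(\R;L^p(\R^n_+))$, a scale that we do not consider.
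For variable coefficients, Xu \cite{Xu} obtains maximal $L^1$-regularity
without smallness in $\R^n$, for the Lam\'e operator multiplied by a scalar
function of $x$ alone. Coefficients measurable in time are treated in the
half-space by Kozlov--Nazarov \cite{KN1}, \cite{KN2}, in weighted
$L^\rho(L^p)$ spaces with $1<\rho,p<\infty$.

We prove a time global estimate for large coefficients that depend on both $t$
and $x$ and have no continuity in $t$. We also find the exact class of
boundary data. To our knowledge neither result is known. We first define the
function spaces.

\medskip\noindent{\it Definition} (The Besov spaces).
Let $\{\Delta_j\}_{j\in\Z}$ be the Littlewood--Paley operators on $\R^n$, with
symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Let $\cS_0$ be the set of
Schwartz functions whose Fourier transform has compact support away from the
origin. For $s\le n/p$, the space $\dB^s_{p,1}(\R^n)\subset\cS'$ is the
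completion of $\cS_0$ in the norm $\sum_j2^{js}\|\Delta_jv\|_p$. The space
$\dB^s_{p,1}(\R^n_+)$ consists of its restrictions, with the quotient norm.
For $p=\infty$ this is the separable version of the space, and $L^p$ then
stands for the bounded continuous functions vanishing at infinity.

We write $X=\dB^s_{p,1}(\R^n_+)$. For $I=(\tau,T)$ with
$0\le\tau<T\le\infty$, let $\E(I)$ be the Banach space of all
$u\in C(\overline I;X)$ with $\pt_tu,\N^2u\in L^1(I;X)$, normed by
\[
 \|u\|_{\E(I)}=\sup_{t\in I}\|u(t)\|_X+\|\pt_tu\|_{L^1(I;X)}
 +\|\N^2u\|_{L^1(I;X)}.
\]

\noindent{\it Definition} (The boundary spaces).
Let $Z$ be a Banach space and $0<\theta<1$. We extend
$g\in L^1_{\rm loc}([0,\infty);Z)$ by zero to $t<0$ and set
$\delta_hg=g-g(\cdot-h)$. The Lizorkin--Triebel space
$\dF^\theta_{1,1}=\dB^\theta_{1,1}$ is given by its usual difference norm
\[
 \|g\|_{\dF^\theta_{1,1}(\R_+;Z)}
 =\int_0^\infty h^{-\theta}\|\delta_hg\|_{L^1(\R;Z)}\frac{dh}h .
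\]
For $0<\sigma<2$ we put
\[
 \G^\sigma=\dF^{\sigma/2}_{1,1}(\R_+;L^p(\R^{n-1}))
 \cap L^1(\R_+;\dB^\sigma_{p,1}(\R^{n-1})).
\]
The second norm is $\sum_j2^{j\sigma}\|\Delta_j'g\|_{L^1(\R_+;L^p)}$, where
$\Delta'_j$ acts in $x'$. Since $g(t)\in L^p$, no quotient by polynomials is
involved.

\begin{assump}\label{A}
The coefficient is $a(t,x)=A(t)+b(t,x)$ with real symmetric matrices $A$ and
$b$, and the following hold.
\begin{enumerate}
\item For some $\nu\in(0,1]$,
 $\nu|\xi|^2\le a(t,x)\xi\cdot\xi\le\nu^{-1}|\xi|^2$ for all $t,x,\xi$.
\item $A$ is measurable.
\item For some $1\le q<\infty$, $b$ is a measurable map from $\R_+$ into a
 compact subset $\mathcal K$ of $\dB^{n/q}_{q,1}(\R^n_+)$.
\end{enumerate}
\end{assump}

For example, $b=\sum_{k=1}^Nc_k(t)b_k(x)$ satisfies (3) for any bounded
measurable $c_k$ and any $b_k\in\dB^{n/q}_{q,1}$. When $b\ne0$ we use the
usual condition under which $b$ multiplies $X$:
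\begin{equation}\label{qcond}
 -n\min\Big\{\frac1q,1-\frac1p\Big\}<s<\frac nq .
\end{equation}

\begin{thm}[The Dirichlet boundary condition]\label{thm;D}
Let $m=0$, $1\le p\le\infty$ and $-2+1/p<s<1/p$. Let Assumption \ref{A} hold,
and suppose that either $b=0$ or \eqref{qcond} is satisfied. Then \eqref{P}
has a solution $u\in\E(\R_+)$ if and only if $u_0\in X$, $f\in L^1(\R_+;X)$
and
\[
 g\in\G^{s+2-1/p}=\dF^{1+s/2-1/2p}_{1,1}(\R_+;L^p(\R^{n-1}))
 \cap L^1(\R_+;\dB^{s+2-1/p}_{p,1}(\R^{n-1})).
\]
The solution is unique, and
\begin{equation}\label{main}
 C_M^{-1}\|u\|_{\E(\R_+)}
 \le\|u_0\|_X+\|f\|_{L^1(\R_+;X)}+\|g\|_{\G^{s+2-1/p}}
 \le C_M\|u\|_{\E(\R_+)},
\end{equation}
where $C_M$ depends only on $n,p,s,q,\nu$ and $\mathcal K$.
\end{thm}

\noindent{\bf Remarks.}
(i) The theorem holds on $(0,T)$ as well, with $g$ in the space of
restrictions (see Section 2). If $b$ is continuous in $t$, then
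$a(\min\{t,T\},x)$ satisfies Assumption \ref{A}. Hence Theorem \ref{thm;D}
covers all the coefficients and exponents in Proposition \ref{prop;OS}.

(ii) The class \eqref{OSclass} is a proper subspace of $\G^{s+2-1/p}$ for
every $(p,s)$ in Proposition \ref{prop;OS}; see Proposition
\ref{prop;strict}. Thus \eqref{OSclass} is not necessary, even for the heat
equation. This corrects the ``only if'' part of \cite[Theorem 1.2]{OS}.

(iii) If Assumption \ref{A} (3) is replaced by
$b\in BUC(\R_+;\dB^{n/q}_{q,1})$, the time global estimate is false; see
Proposition \ref{prop;growth}.

(iv) The value $s=1/p$ cannot be included. There $\gamma_0$ is bounded on $X$,
so that $g=0$ forces $\gamma_0u_0=0$.

\subsection{The Neumann boundary condition}
For $m=1$, \cite[Theorem 1.5]{OS} is the counterpart of Proposition
\ref{prop;OS}. It has the same range of $(p,s)$, and the orders $1-1/2p$ and
$s+2-1/p$ in \eqref{OSclass} become $1/2-1/2p$ and $s+1-1/p$. We improve it as
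follows.

\begin{thm}[The Neumann boundary condition]\label{thm;N}
Let $m=1$, $1\le p\le\infty$ and $-1+1/p<s<\min\{1+1/p,n/p\}$. Let Assumption
\ref{A} hold, and suppose that either $b=0$ or \eqref{qcond} is satisfied.
Then \eqref{P} has a solution $u\in\E(\R_+)$ if and only if $u_0\in X$,
$f\in L^1(\R_+;X)$ and $g\in\G^{s+1-1/p}$. The solution is unique, and
\eqref{main} holds with $\G^{s+1-1/p}$ in place of $\G^{s+2-1/p}$.
\end{thm}

Remarks (i)--(iii) apply to this case too.

Section 2 reduces both theorems to a trace theorem and to the case $g=0$.
Section 3 collects facts on Besov spaces and Green functions. The case $g=0$
is proved in Section 4 for $b=0$, and in Section 5 for general $b$. Section 6
contains the trace theorem, and Section 7 the example in Remark (iii).

Throughout the paper $m\in\{0,1\}$, the exponents are those of the
corresponding theorem, and
\begin{equation}\label{exps}
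 \sigma=s+2-m-\frac1p\in(0,2),\qquad \kappa=\frac np-s>0 .
\end{equation}
In particular $|s|<2$. We write $B_R$ for the ball of radius $R$ about the
origin, and $B_R^+=B_R\cap\R^n_+$. We fix $\zeta\in C^\infty(\R)$ with
$\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. We also fix
$r=2n+2$. The space $W^{1,2}_r$ consists of all $u$ with
$u,\pt_tu,\N u,\N^2u\in L^r$, and $\W(I)=W^{1,2}_r(I\times\R^n_+)$. Elements
of $\W(I)$ are bounded and continuous, and they vanish at spatial infinity.

\section{Reduction to zero boundary data and outline of the proofs}

The main results follow from the next two statements. Put
$\E_0(I)=\{u\in\E(I);\,\gamma_mu=0\}$.

\begin{thm}[The boundary trace]\label{thm;trace}
The map $\gamma_m:\E(\R_+)\to\G^\sigma$ is bounded. It has a bounded linear
right inverse $\mathcal T$ such that $(\mathcal Tg)(0)=0$.
\end{thm}

\begin{thm}[Zero boundary data]\label{thm;zero}
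Let $a$ be as in Theorem \ref{thm;D} or \ref{thm;N}, and let $I=(\tau,T)$ with
$0\le\tau<T\le\infty$. For $u_0\in X$ and $f\in L^1(I;X)$ there is a unique
$u\in\E_0(I)$ with $Lu=f$ and $u(\tau)=u_0$. It satisfies
\begin{equation}\label{zero}
 \|u\|_{\E(I)}\le C\big(\|u_0\|_X+\|f\|_{L^1(I;X)}\big),
\end{equation}
where $C$ depends only on $n,p,s,q,\nu$ and $\mathcal K$.
\end{thm}

\begin{prf}{Theorems \ref{thm;D} and \ref{thm;N}}
The operator $L:\E(\R_+)\to L^1(\R_+;X)$ is bounded by \eqref{product} below.
With Theorem \ref{thm;trace}, this gives necessity and the second inequality
in \eqref{main}. Conversely, $u$ solves \eqref{P} exactly when
$u-\mathcal Tg$ is the solution in Theorem \ref{thm;zero} with data $u_0$ and
$f-L\mathcal Tg$.
\end{prf}

The same proof applies on $(0,T)$. Indeed, every $u\in\E(0,T)$ extends to
$\E(\R_+)$ by solving the heat equation on $(T,\infty)$ with initial value
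$u(T)$.

For $b=0$ we prove Theorem \ref{thm;zero} one dyadic block at a time. An
initial value of frequency one yields $\|\N^2u(t)\|_X=O(t^{-\sigma/2})$ as
$t\to0$ and $O(t^{-1-\sigma/2}\log t)$ as $t\to\infty$. Both bounds are
integrable by \eqref{exps}. The use of two rates on either side of $t^{-1}$ is
in the spirit of \cite{DG} and \cite{SW}.

The main point is to remove the dependence on $T$ when $b$ is large. Affine
functions solve $Lu=0$, and $b$ is negligible at large scales. From these two
facts we show that, on bounded sets, a solution of the homogeneous problem
lies within
\[
 Ct^{-(\beta+\kappa)/2}\sup_{t'\le t}\|u(t')\|_X
\]
of an affine function, for every $\beta<2$. Since $\kappa>0$, this is
integrable at infinity when $\beta$ is close to $2$. The late time
contribution of $b:\N^2u$ can therefore be absorbed, whatever the size of $b$.

\section{Besov spaces and Green functions}

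\subsection{The Besov spaces on the half-space}
We use one-sided convolution kernels, as in Rychkov \cite{Ry}. Fix
$\varphi\in C_c^\infty(\{x_n<-1\})$ with $\int\varphi=1$ and
$\int x^\alpha\varphi=0$ for $1\le|\alpha|\le3$. For a kernel $k$ write
$k_j=2^{jn}k(2^j\cdot)$, and set
\[
 S_jv=\varphi_j*v,\qquad D_jv=S_jv-S_{j-1}v .
\]
These functions are smooth on $\overline{\R^n_+}$ and depend only on the
values of $v$ in $\{x_n>2^{-j}\}$. The operator $S_j$ preserves affine
functions. The moments of $\varphi-\varphi_{-1}$ vanish up to order three.
Hence
\begin{equation}\label{Dj}
 D_jv=2^{-jl}\sum_{|\alpha|=l}\psi^\alpha_j*\pt^\alpha v,\qquad l=2,4,
\end{equation}
where $\psi^\alpha\in C_c^\infty(\{x_n<-1\})$, and for $|\alpha|=2$ the
moments of $\psi^\alpha$ vanish up to order one. For $h>0$ put
\[
 \|v\|_{(h)}=\sum_{l=0}^4h^l\|\N^lv\|_{L^p(\R^n_+)},\qquad
 X_2=\{v\in X;\ \N^2v\in X\}.
\]

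\begin{lem}\label{lem;B}
{\rm(1)} If $v\in W^{4,p}(\R^n_+)$, then $\|\N^2v\|_X\le Ch^{-s-2}\|v\|_{(h)}$.
If in addition $v=0$ for $x_n\ge2h$, then $\|v\|_X\le Ch^{-s}\|v\|_{(h)}$.

\noindent{\rm(2)} If $v\in X$, then $v=\sum_jD_jv$ in $X$, and
\[
 \sum_j2^{js}\|D_jv\|_{(2^{-j})}\le C\|v\|_X,\qquad
 \|S_jv\|_\infty\le C2^{j\kappa}\|v\|_X .
\]
{\rm(3)} If $v\in X_2$ and $l=0,1$, then
\[
 \sum_j2^{j(s+2)}\|D_jv\|_{(2^{-j})}\le C\|\N^2v\|_X,\qquad
 \|\N^l(v-S_jv)\|_X\le C2^{-(2-l)j}\|\N^2v\|_X .
\]
In particular $\|\N v\|_X\le\ep\|\N^2v\|_X+C_\ep\|v\|_X$ for every $\ep>0$.
\end{lem}

\begin{prf}{Lemma \ref{lem;B}}
(1) Let $\tilde v$ be the extension of $v$ by higher order reflection. Then
\[
 \|\Delta_j\N^2\tilde v\|_p\le C4^j\min\{1,(2^jh)^{-4}\}\|v\|_{(h)} .
\]
Multiply by $2^{js}$ and sum, using $|s|<2$. For the second claim, apply the
first to $V(x)=\int_0^{2h}z\,v(x+ze_n)\,dz$. This function satisfies
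$\pt_n^2V=v$ and $\|V\|_{(h)}\le2h^2\|v\|_{(h)}$.

(2) Let $\tilde v\in\dB^s_{p,1}(\R^n)$ extend $v$. If $k\in C_c^\infty$ has
vanishing moments up to order one, then
$\|k_j*\Delta_i\tilde v\|_p\le C4^{-|i-j|}\|\Delta_i\tilde v\|_p$. Therefore
\begin{equation}\label{means}
 \sum_j2^{js}\|k_j*\tilde v\|_p\le C\|\tilde v\|_{\dB^s_{p,1}} .
\end{equation}
Applied to $\varphi-\varphi_{-1}$ and its derivatives, this gives the first
bound. The second follows from
\[
 \|\varphi_j*\Delta_i\tilde v\|_\infty
 \le C\min\{1,2^{\kappa(j-i)}\}2^{in/p}\|\Delta_i\tilde v\|_p .
\]
The operators $S_j$ are uniformly bounded on $X$. On $\cS_0$ they tend to the
identity as $j\to\infty$ and to zero as $j\to-\infty$. Hence $v=\sum_jD_jv$.

(3) The first bound follows from \eqref{Dj} with $l=2$ and \eqref{means}. The
same formula gives $\|\N^lD_iv\|_X\le C2^{-(2-l)i}\|\N^2v\|_X$, which we sum
over $i>j$. The last claim follows since $\|\N S_jv\|_X\le C2^j\|v\|_X$.
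\end{prf}

The one-dimensional Sobolev inequality gives
\begin{equation}\label{tr0}
 \sup_{x_n\ge0}\|\N^lv(\cdot,x_n)\|_{L^p(\R^{n-1})}
 \le Ch^{-l-1/p}\|v\|_{(h)},\qquad 0\le l\le3 .
\end{equation}
Let $v\in X_2$. By \eqref{tr0} and Lemma \ref{lem;B}, the norm of
$\pt_n^mD_jv$ in $C_b([0,\infty);L^p(\R^{n-1}))$ is
$O(\min\{2^{j(2-\sigma)},2^{-j\sigma}\})$. So $\pt_n^mv$ belongs to this
space, and its value at $x_n=0$ defines a bounded map
\[
 \gamma_m:X_2\to L^p(\R^{n-1}),\qquad \gamma_mv=\sum_j\gamma_mD_jv .
\]
This is the meaning of the boundary condition, for almost every $t$. In
particular $\E_0(I)$ is closed in $\E(I)$.

Let $\D$ be the set of $\phi\in X_2$ that are restrictions of Schwartz
functions and satisfy $\gamma_m\phi=0$. This set is dense in $X$. Indeed, if
$\phi\in\cS_0$, then $\phi-x_n^m\zeta(x_n/h)\gamma_m\phi\in\D$, and by Lemma
\ref{lem;B} (1) the correction is $O(h^{2-\sigma})$ in $X$ as $h\to0$.

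The space $\dB^{n/q}_{q,1}(\R^n)$ embeds in $L^\infty$ and contains
$C_c^\infty$ densely. Its norm is dilation invariant up to constants. Under
\eqref{qcond} and $s<n/p$, Bony's decomposition gives the standard product law
(see \cite{AP}, \cite{BCD})
\begin{equation}\label{product}
 \|bv\|_{\dB^s_{p,1}}\le C\|b\|_{\dB^{n/q}_{q,1}}\|v\|_{\dB^s_{p,1}} .
\end{equation}
It passes from $\R^n$ to $\R^n_+$ by restriction.

\subsection{The Green functions}
Let $L_0=\pt_t-A(t):\N^2$, where $A$ is measurable and satisfies Assumption
\ref{A} (1). For $t>\tau$ put
\[
 \rho=\sqrt{t-\tau},\qquad \cR(z)=\frac z{z+\rho},\qquad
 G_\rho(x)=\rho^{-n}e^{-c|x|^2/\rho^2}.
\]
The following is a weakened form of results of Kozlov--Nazarov. See
\cite[Theorem 3.6]{KN1} and the coercive estimate of that paper for $m=0$, and
\cite[Section 3]{KN2} for $m=1$.

\begin{prop}[\cite{KN1}, \cite{KN2}]\label{prop;KN}
The operator $L_0$ with the condition $\gamma_mu=0$ has a Green function
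$\Gamma(x,y;t,\tau)$ in $\R^n_+$. For $0<\ep<1$,
\begin{align}
 |\N_x^l\Gamma|&\le C\rho^{-l}\cR(x_n)^{\min\{0,\,m+2-\ep-l\}}G_\rho(x-y),
 &&0\le l\le4,\label{Gx}\\
 |\N_y^l\Gamma|&\le C\rho^{-l}\cR(y_n)^{1-m-l}G_\rho(x-y),
 &&0\le l\le2,\label{Gy}
\end{align}
where $c$ and $C$ depend only on $n,\nu,\ep$. If $I=(\tau,T)$ is bounded and
$F\in L^r(I\times\R^n_+)$, the problem $L_0u=F$, $\gamma_mu=0$, $u(\tau)=0$
has a unique solution in $\W(I)$, and
$\|u\|_{\W(I)}\le C(n,\nu,|I|)\|F\|_{L^r}$.
\end{prop}

We write $U(t,\tau)\phi=\int_{\R^n_+}\Gamma(\cdot,y;t,\tau)\phi(y)\,dy$ for the
solution of the homogeneous problem with initial value $\phi$. As usual,
$U(t,\tau)=U(t,t')U(t',\tau)$, and
\begin{equation}\label{rep}
 u(t)=U(t,\tau)u(\tau)+\int_\tau^tU(t,t')L_0u(t')\,dt'
 \qquad\text{if }u\in\W(I),\ \gamma_mu=0 .
\end{equation}

\begin{lem}\label{lem;poly}
If $P$ is a polynomial of degree at most $m$, then
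$U(t,\tau)P=P+(\pt_n^mP)Z(x_n)$. Here $Z$ is independent of $P$, and
$|Z^{(l)}(x_n)|\le C\rho^{m-l}e^{-cx_n^2/\rho^2}$ for $0\le l\le4$.
\end{lem}

\begin{prf}{Lemma \ref{lem;poly}}
Let $Z_0(z)=-\operatorname{erfc}(z/2)$ and $Z_1(z)=-\int_z^\infty Z_0$. For
$\delta>0$ put $d(t)^2=\delta+\int_\tau^tA_{nn}$. The function
\[
 v=P+(\pt_n^mP)\,d^mZ_m(x_n/d)
\]
satisfies $L_0v=0$ and $\gamma_mv=0$. Apply \eqref{rep} to $\chi(x/K)v$, where
$\chi$ is a radial cut-off. Since $L_0(\chi(\cdot/K)v)=O(1/K)$ uniformly,
letting $K\to\infty$ gives $v(t)=U(t,\tau)v(\tau)$. Now let $\delta\to0$ by
dominated convergence. In the limit $\nu\rho^2\le d^2\le\nu^{-1}\rho^2$, which
gives the bounds on $Z$.
\end{prf}

\section{Coefficients depending only on time}

Fix $0<\ep<\min\{1,2-\sigma\}$ and put $\lambda=m+2-\ep$. For $H\ge0$ on
$\R^n_+$ set
\[
 [H]_\rho=\|H\|_{L^p(\R^n_+)}
 +\rho^{1/p}\sup_{x_n>0}\|H(\cdot,x_n)\|_{L^p(\R^{n-1})}.
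\]

\begin{lem}\label{lem;layer}
If $|v|\le H$ and $|\N^4v|\le\rho^{-4}\cR(x_n)^{\lambda-4}H$ in $\R^n_+$, then
$\|\N^2v\|_X\le C\rho^{-s-2}[H]_\rho$.
\end{lem}

\begin{prf}{Lemma \ref{lem;layer}}
By scaling we take $\rho=1$. Since $\lambda-4+1/p<0$, we have
\[
 \|\N^4v\|_{L^p(\{x_n>h\})}\le Ch^{\lambda-4+1/p}[H]_1,\qquad 0<h\le1 .
\]
By \eqref{Dj} with $l=4$, it follows that
$\|D_jv\|_{(2^{-j})}\le C2^{-j(\lambda+1/p)}[H]_1$ for $j\ge1$. Also
$\|S_0v\|_{(1)}\le C[H]_1$. Apply Lemma \ref{lem;B} (1) to each term of
$v=S_0v+\sum_{j\ge1}D_jv$. The resulting series converges because
$s+2-\lambda-1/p=\sigma-2+\ep<0$.
\end{prf}

Young's inequality gives $[G_\rho*|\phi|]_\rho\le C\|\phi\|_p$. Hence
\eqref{Gx} and Lemma \ref{lem;layer} yield
\begin{equation}\label{smooth}
 \|\N^2U(t,\tau)\phi\|_X\le C(t-\tau)^{-(s+2)/2}\|\phi\|_{L^p(\R^n_+)} .
\end{equation}

\begin{lem}\label{lem;block}
There is $C=C(n,p,s,\nu)$ such that, for all $\phi\in\cS_0$ and $\tau\ge0$,
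\[
 \int_\tau^\infty\|\N^2U(t,\tau)\phi\|_X\,dt
 \le C\|\phi\|_{\dB^s_{p,1}(\R^n)} .
\]
\end{lem}

\begin{prf}{Lemma \ref{lem;block}}
It suffices to treat each $\Delta_j\phi$. Translations and dilations of $t$
preserve the class of matrices $A$. So we may assume that $\tau=0$, that
$\widehat\phi$ is supported in $1/2\le|\xi|\le2$, and that
$\|\phi\|_{L^p(\R^n)}=1$. Put $F=\Delta^{-1}\phi$. By Bernstein's inequality,
every derivative of $F$ is bounded by a constant in $L^p(\R^n)$ and in
$L^\infty(\R_{x_n};L^p(\R^{n-1}))$.

\smallskip\noindent$\langle$Step 1$\rangle$ The case $t\le2$.
Let $P_x$ be the Taylor polynomial of $\phi$ at $x$ of degree $m$. For
$|\alpha|=0$ or $4$ write
\[
 \pt^\alpha U(t,0)\phi(x)=\int_{\R^n_+}\pt_x^\alpha\Gamma(x,y;t,0)
 (\phi-P_x)(y)\,dy+\big(\pt^\alpha U(t,0)P\big)(x)\Big|_{P=P_x}.
\]
Use \eqref{Gx} and Taylor's formula for the first term, and Lemma
\ref{lem;poly} for the second. We find that $v=U(t,0)\phi-\phi$ satisfies the
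hypotheses of Lemma \ref{lem;layer} with
\begin{align*}
 H(x)={}&C\int_{\R^n}\int_0^1G_\rho(z)|z|^{m+1}
 |\N^{m+1}\phi(x+\vartheta z)|\,d\vartheta\,dz\\
 &+C\rho^me^{-cx_n^2/\rho^2}|\pt_n^m\phi(x)|+C\rho^4|\N^4\phi(x)| .
\end{align*}
The three terms contribute at most $C\rho^{m+1}$, $C\rho^{m+1/p}$ and
$C\rho^4$ to $[H]_\rho$. Since $\N^2\phi$ is bounded in $X$, we obtain
\begin{equation}\label{small}
 \|\N^2U(t,0)\phi\|_X\le C+C\rho^{-s-2+m+1/p}\le Ct^{-\sigma/2},
 \qquad t\le2 .
\end{equation}

\noindent$\langle$Step 2$\rangle$ Large times.
Let $\rho=\sqrt t\ge1$. Integration by parts gives
\[
 U(t,0)\phi=\int_{\R^n_+}\Gamma\,\Delta\big(\zeta(y_n)F\big)\,dy
 +\int_{\R^n_+}(\Delta_y\Gamma)\big(1-\zeta(y_n)\big)F\,dy .
\]
Put $\Phi=|F|+|\N F|+|\N^2F|$. By \eqref{Gy},
\[
 |U(t,0)\phi|\le C\rho^{-2}G_\rho*\Phi
 +C\rho^{m-1}G_\rho*\Big(\frac{1_{\{0<y_n<2\rho\}}}{1+y_n}\Phi\Big).
\]
Convolution with $G_\rho$ maps $L^1(\R_{y_n};L^p(\R^{n-1}))$ to $L^p(\R^n)$
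with norm at most $C\rho^{-1+1/p}$. Hence
\[
 \|U(t,0)\phi\|_p\le C\rho^{m-2+1/p}\log(2+\rho).
\]
For $t\ge2$ we use this bound at time $t/2$ and apply \eqref{smooth} to
$U(t,t/2)$. The result is
\begin{equation}\label{large}
 \|\N^2U(t,0)\phi\|_X\le Ct^{-1-\sigma/2}\log t,\qquad t\ge2 .
\end{equation}
The bounds \eqref{small} and \eqref{large} are integrable, since $0<\sigma<2$.
\end{prf}

\begin{prf}{Theorem \ref{thm;zero} for $b=0$}
Let $\phi\in\cS_0$. In the sense of distributions,
$U(t,\tau)\phi=\phi+\int_\tau^tA(t'):\N^2U(t',\tau)\phi\,dt'$. So Lemma
\ref{lem;block} shows that $U(\cdot,\tau)\phi\in\E_0(I)$, with norm at most
$C\|\phi\|_{\dB^s_{p,1}(\R^n)}$. Measurability with values in $X$ follows from
Pettis' theorem, because $X$ is separable and test functions separate its
points.

Let $F$ be a step function with values in $\cS_0$. By Fubini's theorem,
\[
 u(t)=U(t,\tau)\phi+\int_\tau^tU(t,t')F(t')\,dt'
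\]
belongs to $\E_0(I)$, solves $L_0u=F$, and is bounded by the norms of $\phi$
and $F$ on $\R^n$. Extend general data to $\R^n$ and approximate them by such
$\phi$ and $F$. This gives a solution that satisfies \eqref{zero} with a
constant $C_0=C_0(n,p,s,\nu)$.

We next prove uniqueness for $A={\rm Id}$. Let $u\in\E_0(I)$ solve the heat
equation with $u(\tau)=0$. Extend it by zero to $t<\tau$. Mollify it in $x'$,
and in $t$ with a kernel supported in $t>0$. By Lemma \ref{lem;B} and
\eqref{tr0}, the splitting $v=S_0v+\sum_{j\ge1}D_jv$ gives
\[
 X_2\subset C_b(\overline{\R^n_+})+C_b([0,\infty);L^p(\R^{n-1})).
\]
Hence the mollified function and its derivatives in $(t,x')$ are bounded and
continuous up to the boundary, locally in time. By the equation, the same is
true of its second normal derivative. Its odd ($m=0$) or even ($m=1$)
reflection is a bounded caloric function on $\R^n$ with zero initial value.
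Thus $u=0$.

For general $A$, put $A_\vartheta=(1-\vartheta){\rm Id}+\vartheta A$ and
\[
 \Lambda_\vartheta u=\big(u(\tau),\,\pt_tu-A_\vartheta:\N^2u\big),
 \qquad u\in\E_0(I),\quad 0\le\vartheta\le1 .
\]
Each $\Lambda_\vartheta$ maps onto $X\times L^1(I;X)$, and whenever it is
injective its inverse has norm at most $C_0$. It is Lipschitz in $\vartheta$,
and $\Lambda_0$ is injective. Neumann series in steps of fixed length show
that $\Lambda_1$ is invertible.
\end{prf}

\section{Coefficients depending on space and time}

We now assume \eqref{qcond}. Since $\mathcal K$ is compact, for every $\ep>0$
there is a measurable splitting
\begin{equation}\label{split}
 b=b_1+b_2,\qquad \sup_t\|b_2(t)\|_{\dB^{n/q}_{q,1}}\le\ep,
\end{equation}
where $b_1(t)$ takes finitely many values, all in
$C_c^\infty(\overline{\R^n_+})$. These values depend only on $\mathcal K$ and
$\ep$. It follows that
\begin{equation}\label{omega}
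 |b(t,x)|\le\omega(|x|),
\end{equation}
where $\omega$ is bounded, tends to zero at infinity, and depends only on
$\mathcal K$. In particular $A$ satisfies Assumption \ref{A} (1).

\subsection{The time local estimate}

\begin{lem}\label{lem;local}
Theorem \ref{thm;zero} holds for all intervals of length $|I|\le T_0<\infty$,
with a constant depending also on $T_0$. If $f=0$ and $u_0\in\D$, the solution
belongs to $\W(I)$.
\end{lem}

\begin{prf}{Lemma \ref{lem;local}}
We freeze the coefficients. Choose an even function
$\vartheta\in C_c^\infty(-1,1)$ whose integer translates sum to one. For
$\delta>0$ and $k\in\Z^n$ with $k_n\ge0$, put
$\chi_k(x)=\prod_i\vartheta(x_i/\delta-k_i)$. Keep the finitely many $\chi_k$
whose supports meet the support of some value of $b_1$, and let $\chi_*$ be
one minus their sum. All these functions have zero normal derivative on the
boundary. By \eqref{product} and Lemma \ref{lem;B} (3), they map $\E_0(I)$
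into itself.

Let $u\in\E_0(I)$. Multiply $b_1(t,\cdot)-b_1(t,\delta k)$ by a cut-off at
scale $\delta$ that equals one near the support of $\chi_k$. By dilation
invariance, the product has norm at most $C_\ep\delta$ in $\dB^{n/q}_{q,1}$.
Therefore
\begin{align*}
 \|(a-a(t,\delta k)):\N^2(\chi_ku)\|_X
 &\le(C\ep+C_\ep\delta)\|\N^2(\chi_ku)\|_X,\\
 \|(a-A):\N^2(\chi_*u)\|_X&\le C\ep\|\N^2(\chi_*u)\|_X .
\end{align*}
Apply the result of Section 4 to $\chi_ku$ with the matrix $a(t,\delta k)$,
and to $\chi_*u$ with $A(t)$. Choose $\ep$ and then $\delta$ so small that the
above errors are absorbed. We have
\begin{equation}\label{comm}
 L(\chi u)=\chi Lu-2a\N\chi\cdot\N u-(a:\N^2\chi)u .
\end{equation}
So summation gives, for $t\in I$,
\[
 \|u\|_{\E(\tau,t)}\le C\|u(\tau)\|_X
 +C\int_\tau^t\big(\|Lu\|_X+\|\N u\|_X+\|u\|_X\big)\,dt' .
\]
Lemma \ref{lem;B} (3) removes the term $\N u$, and Gronwall's inequality gives
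\eqref{zero}. The estimate is uniform along the segment joining ${\rm Id}$ to
$a$. Existence follows by the method of continuity.

The same localization, with Proposition \ref{prop;KN}, gives
$\|w\|_{\W(I)}\le C\|Lw\|_{L^r}$ for $w\in\W(I)$ with $\gamma_mw=0$ and
$w(\tau)=0$. Multiplication by $b(t)$ has the same meaning in $X$ and in
$L^r$, because $b(t)$ is a limit of test functions in both multiplier norms.
Thus the method of continuity also applies to
\[
 L:\{w\in\E_0(I)\cap\W(I);\,w(\tau)=0\}\to L^1(I;X)\cap L^r(I\times\R^n_+).
\]
For $a={\rm Id}$ this map is onto: the uniqueness argument of Section 4
applies to the difference of the solutions in $\E_0(I)$ and in $\W(I)$. Hence
it is onto for $a$. If $f=0$ and $u_0\in\D$, then $u-u_0$ solves
$L(u-u_0)=a:\N^2u_0$, and the last claim follows.
\end{prf}

\subsection{Behavior of solutions at large times}
We recall two classical theorems. The first is due to Krylov--Safonov
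\cite{KS}. The second is the Aleksandrov--Krylov--Tso maximum principle; see
\cite{Tso} and \cite[Chapter VII]{Li}.

\begin{prop}[\cite{KS}, \cite{Tso}]\label{prop;KS}
Let $\tilde L=\pt_t-\tilde a:\N^2$ have measurable coefficients satisfying
Assumption \ref{A} {\rm(1)}. Let $Q$ be a bounded cylinder and
$w\in W^{1,2}_r(Q)\cap C(\overline Q)$.

\noindent{\rm(1)} If $Q=(-1,0)\times B_1$ and $\tilde Lw=0$, then
$|w(0,x)-w(0,y)|\le C|x-y|^\alpha\sup_Q|w|$ for $x,y\in B_{1/2}$. Here
$\alpha>0$ and $C$ depend only on $n$ and $\nu$.

\noindent{\rm(2)} If $\pt'Q$ is the parabolic boundary of $Q$, then
\[
 \sup_Qw\le\sup_{\pt'Q}w^+
 +C(n,\nu,Q)\|(\tilde Lw)^+\|_{L^{n+1}(Q\cap\{w>0\})} .
\]
\end{prop}

These results apply up to the boundary by reflection. Let $u$ be locally in
$W^{1,2}_r$ up to the boundary, with $\gamma_mu=0$. Its odd ($m=0$) or even
($m=1$) extension $\tilde u$ is locally in $W^{1,2}_r$ on the whole space.
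Extend $a_{in}=a_{ni}$, $i<n$, oddly and the other entries evenly. The
resulting operator $\tilde L$ has the same ellipticity constant, and
$\tilde L\tilde u$ is the reflection of $Lu$.

\begin{lem}\label{lem;decay}
If $u\in\E_0(0,T)\cap\W(0,T)$ and $Lu=0$, then
\[
 \|u(t)\|_\infty\le Ct^{-\kappa/2}\sup_{t'\le T}\|u(t')\|_X,\qquad 0<t\le T,
\]
where $C$ depends only on $n,p,s$ and $\nu$.
\end{lem}

\begin{prf}{Lemma \ref{lem;decay}}
Put $N=\sup_{t\le T}\|u(t)\|_X$ and
$M=\sup_{t\le T}t^{\kappa/2}\|u(t)\|_\infty<\infty$. By Proposition
\ref{prop;KS} (1), rescaled to the time interval $(t/2,t)$,
\[
 |u(t,x)-u(t,y)|\le C\big(|x-y|/\sqrt t\,\big)^\alpha t^{-\kappa/2}M
\]
for all $x,y$. Together with Lemma \ref{lem;B} (2), this gives
\[
 \|u(t)\|_\infty\le\|S_ju(t)\|_\infty+\|u(t)-S_ju(t)\|_\infty
 \le C2^{j\kappa}N+C(2^j\sqrt t\,)^{-\alpha}t^{-\kappa/2}M .
\]
Choose $j$ with $K\le2^j\sqrt t<2K$. Then $M\le CK^\kappa N+CK^{-\alpha}M$,
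and we take $K$ large.
\end{prf}

Let $\mathcal P$ be the space of affine functions $\ell(x)$ with
$\gamma_m\ell=0$. The next proof adapts the iteration of Caffarelli \cite{Ca}.
As in Avellaneda--Lin \cite{AL}, it is run only at large scales.

\begin{lem}\label{lem;affine}
Let $1<\beta<2$. There are $R_0\ge2$ and $C$, depending only on
$n,\nu,\beta,\omega$, with the following property. Let $R\ge R_0$, and let
$u\in\W(t_0-R^2,t_0)$ satisfy $Lu=0$ and $\gamma_mu=0$. Then there is
$\ell\in\mathcal P$ such that
\[
 |u(t,x)-\ell(x)|\le CR^{-\beta}(1+|x|^2)\sup|u|,
 \qquad t_0-2\le t\le t_0,\ x\in\R^n_+ .
\]
\end{lem}

\begin{prf}{Lemma \ref{lem;affine}}
For $0<\rho\le R$ set
\[
 E(\rho)=\min_{\ell\in\mathcal P}\
 \sup_{t_0-\rho^2\le t\le t_0}\ \sup_{x\in\R^n_+}
 \frac{|u(t,x)-\ell(x)|}{1+|x/\rho|^2}.
\]
We shall find $0<\theta\le1/2$ and $R_0\ge2/\theta$ such that
\begin{equation}\label{step}
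 E(\theta\rho)\le\theta^\beta E(\rho),\qquad R_0\le\rho\le R .
\end{equation}
Iterating from $E(R)\le\sup|u|$, we then reach some $\rho\in[2,R_0)$ with
$E(\rho)\le(R_0/R)^\beta\sup|u|$. This proves the lemma.

To prove \eqref{step}, we may assume $E(\rho)>0$. Subtract the minimizing
$\ell$, divide by $E(\rho)$, and rescale parabolically by $\rho$. Keeping the
same letters, we obtain a solution $u$ on $(-1,0)\times\R^n_+$, locally in
$W^{1,2}_r$, with
\[
 \gamma_mu=0,\qquad |u|\le1+|x|^2,\qquad |b(t,x)|\le\omega(\rho|x|).
\]
Let $K\ge2$. Below, $C$ does not depend on $K$, $\rho$ or $\theta$, and $C_K$
does not depend on $\rho$.

\smallskip\noindent$\langle$Step 1$\rangle$ Comparison with $L_0$.
By Proposition \ref{prop;KS} (1), the H\"older norm of $\tilde u(-1/2,\cdot)$
on $B_{K+1}$ is at most $C_K$. Mollify this function with a radial kernel at a
small scale depending on $K$, and multiply by a radial cut-off. We get
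$\phi\in C_c^\infty(B_{2K})$ with $\gamma_m\phi=0$ and
\[
 |\phi|\le3(1+|x|^2),\qquad \|\phi\|_{C^2}\le C_K,\qquad
 |\phi-\tilde u(-1/2,\cdot)|\le1/K\ \text{ on }B_K .
\]
Let $v=U(t,-1/2)\phi$. Proposition \ref{prop;KN} and \eqref{rep}, applied to
$v-\phi$, give $\|v\|_{\W(-1/2,0)}\le C_K$. Also $|v|\le C(1+|x|^2)$ by
\eqref{Gx}. Moreover $L(u-v)=b:\N^2v$.

The function $\Psi=e^{C_1(t+1)}(1+|x|^4)$ satisfies $\tilde L\Psi\ge0$ if
$C_1=C_1(n,\nu)$ is large. On the parabolic boundary of $(-1/2,0)\times B_K$
we have $|\tilde u-\tilde v|\le CK^{-1}\Psi$. Apply Proposition \ref{prop;KS}
(2) to $\pm(\tilde u-\tilde v)-CK^{-1}\Psi$, and use H\"older's inequality
with $2/r=1/(n+1)$. This yields
\begin{equation}\label{close}
 |u-v|\le\frac CK+C_K\big\|\omega(\rho|\cdot|)\big\|_{L^r(B_K)}
 \quad\text{on }[-1/2,0]\times B_1^+ .
\end{equation}
The last norm tends to zero as $\rho\to\infty$.

\smallskip\noindent$\langle$Step 2$\rangle$ Expansion of $v$.
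Fix $0<\ep<2-\beta$. By \eqref{Gx} and the equation for $v$,
\[
 |v|+|\N v|\le C,\qquad |\N^2v|+|\pt_tv|\le Cx_n^{-\ep}
 \quad\text{on }[-1/4,0]\times B_3^+ .
\]
Integrate $\N^2v$ along the broken line through $x$, $x+|x-y|e_n$,
$y+|x-y|e_n$ and $y$. This shows that $\N v(t)$ is uniformly bounded in
$C^{1-\ep}(\overline{B_2^+})$. Hence, for $x\in B_1^+$ and $0<h\le1/2$,
\[
 v(t,x)=2v(t,x+he_n)-v(t,x+2he_n)+O(h^{2-\ep}).
\]
At the two shifted points $|\pt_tv|\le Ch^{-\ep}$. Taking $h=|t|^{1/2}$, we
get $|v(t,x)-v(0,x)|\le C|t|^{1-\ep/2}$.

Let $\ell$ be the first order Taylor polynomial of $v(0,\cdot)$ at the origin.
The boundary condition gives $\ell\in\mathcal P$. We have $|\ell|\le C(1+|x|)$
and
\begin{equation}\label{taylor}
 |v(t,x)-\ell(x)|\le C\big(|x|+|t|^{1/2}\big)^{2-\ep}
 \quad\text{on }[-1/4,0]\times B_1^+ .
\end{equation}

\noindent$\langle$Step 3$\rangle$ Choice of the constants.
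Suppose that the right hand side of \eqref{close} is at most $\theta^2$. For
$-\theta^2\le t\le0$ and all $x\in\R^n_+$ we then have
\[
 |u(t,x)-\ell(x)|\le C\theta^{2-\ep}\big(1+|x/\theta|^2\big).
\]
For $|x|\le1$ this follows from \eqref{close} and \eqref{taylor}. For
$|x|\ge1$ it follows from $|u-\ell|\le C|x|^2$. First choose $\theta$ with
$C\theta^{2-\ep}\le\theta^\beta$. Then choose $K$, and finally
$R_0\ge2/\theta$, so that the right hand side of \eqref{close} is at most
$\theta^2$ for $\rho\ge R_0$. This proves \eqref{step}.
\end{prf}

\subsection{The time global estimate}\ \par

\begin{prf}{Theorem \ref{thm;zero}}
Time translations do not change $\nu$ or $\mathcal K$, so we take $\tau=0$. By
Lemma \ref{lem;local}, it remains to prove \eqref{zero} on $(0,T)$ for large
integers $T$, with $C$ independent of $T$.

\smallskip\noindent$\langle$Step 1$\rangle$ The case $f=0$.
By density we may assume $u_0\in\D$. Then $u\in\W(0,T)$. Put
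$N=\|u\|_{\E(0,T)}<\infty$. Apply Section 4 to $L_0u=b:\N^2u$, and fix $\ep$
in \eqref{split} so small that the term $b_2:\N^2u$ is absorbed. We obtain
\begin{equation}\label{g1}
 N\le C\|u_0\|_X+C\int_0^T\|b_1:\N^2u\|_X\,dt .
\end{equation}

Fix $\beta\in(1,2)$ such that $d\equiv(\beta+\kappa)/2>1$. Let $k$ be an
integer with $2R_0^2\le k\le T$. Lemma \ref{lem;decay}, and Lemma
\ref{lem;affine} with $t_0=k$ and $R^2=k/2$, give $\ell_k\in\mathcal P$ such
that $v_k=u-\ell_k$ satisfies
\begin{equation}\label{g2}
 |v_k(t,x)|\le Ck^{-d}N(1+|x|^2),\qquad k-2\le t\le k .
\end{equation}
For $J\ge0$ we have $v_k=S_Jv_k+(u-S_Ju)$, because $S_J\ell_k=\ell_k$. By
\eqref{g2}, each derivative of $S_Jv_k$ is bounded on bounded sets by
$C_Jk^{-d}N$. Let $\psi\in C_c^\infty(\R^n)$ be fixed and $l=0,1$. Lemma
\ref{lem;B} (1), (3) and \eqref{product} then give
\begin{equation}\label{g3}
 \|\psi\N^lv_k(t)\|_X\le C_Jk^{-d}N+C2^{-J}\|\N^2u(t)\|_X,
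 \qquad k-2\le t\le k .
\end{equation}

Fix a radial $\chi\in C_c^\infty(\R^n)$ equal to one near the supports of all
the values of $b_1$. Let $\eta_k(t)=\min\{1,t-k+2\}$ and $w_k=\eta_k\chi v_k$.
Then $w_k\in\E_0(k-2,k)$ and $w_k(k-2)=0$. Also
\[
 b_1:\N^2u=b_1:\N^2w_k\qquad\text{for }k-1<t<k .
\]
Since $Lv_k=0$, the identity \eqref{comm} gives
\[
 Lw_k=\eta_k'\chi v_k-2\eta_ka\N\chi\cdot\N v_k-\eta_k(a:\N^2\chi)v_k .
\]
We apply Lemma \ref{lem;local} on an interval of length two. With \eqref{g3}
and \eqref{product}, it yields
\[
 \int_{k-1}^k\|b_1:\N^2u\|_X\,dt\le C\|Lw_k\|_{L^1(k-2,k;X)}
 \le C_Jk^{-d}N+C2^{-J}\int_{k-2}^k\|\N^2u\|_X\,dt .
\]
Let $k_0\ge2R_0^2$ be an integer and sum over $k_0<k\le T$. On $(0,k_0)$ use
Lemma \ref{lem;local} directly. Then \eqref{g1} becomes
\[
 N\le C_{k_0}\|u_0\|_X+\big(C2^{-J}+C_Jk_0^{1-d}\big)N .
\]
Choose $J$, and then $k_0$, so that the bracket is at most $1/2$. Neither
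choice depends on $T$. Hence $N\le C\|u_0\|_X$.

\smallskip\noindent$\langle$Step 2$\rangle$ The case $u_0=0$.
For $\phi\in\D$ and $0\le\tau<T$, let $V_\tau\phi$ equal $\phi$ for
$t\le\tau$, and solve the homogeneous problem for $t>\tau$. Then
$V_\tau\phi\in\E_0(0,T)$ and $LV_\tau\phi=-1_{\{t<\tau\}}a:\N^2\phi$. By Lemma
\ref{lem;local}, $V_\tau\phi$ depends continuously on $\tau$. For a step
function $f$ with values in $\D$, put
\[
 u(t)=\int_0^t\big(V_\tau f(\tau)\big)(t)\,d\tau
 =\int_0^T\big(V_\tau f(\tau)\big)(t)\,d\tau-\int_t^Tf(\tau)\,d\tau .
\]
The second expression shows that $u\in\E_0(0,T)$ and $Lu=f$. The first one,
Fubini's theorem and Step 1 started at time $\tau$ give
$\|\N^2u\|_{L^1(0,T;X)}\le C\|f\|_{L^1(0,T;X)}$. The equation then bounds
$\pt_tu$, and hence $\sup_t\|u(t)\|_X$. Such $f$ are dense in $L^1(0,T;X)$, so
the proof is complete.
\end{prf}

\section{Optimal boundary trace estimates}

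The proof of the trace theorem is a dyadic argument of the usual kind, at the
parabolic scaling. It uses only Section 3.1. In this section $\|\cdot\|$
denotes the norm of $L^1(\R_+;L^p(\R^{n-1}))$, and $\N'$ is the gradient in
$x'$.

\medskip
\begin{prf}{Theorem \ref{thm;trace}}
Let $u\in\E(\R_+)$ and $g_j=\gamma_mD_ju$. We apply Lemma \ref{lem;B} (3) to
$u(t)$, and Lemma \ref{lem;B} (2) to $u(0)$ and $\pt_tu(t)$. With
\eqref{tr0}, this gives numbers $c_j\ge0$ such that
$\sum_jc_j\le C\|u\|_{\E(\R_+)}$ and
\[
 \|g_j\|+4^{-j}\big(\|\N'^2g_j\|+\|\pt_tg_j\|+\|g_j(0)\|_p\big)
 \le2^{-j\sigma}c_j .
\]
Consequently
\[
 \|\delta_hg_j\|\le C2^{-j\sigma}c_j\min\{1,4^jh\},\qquad
 \|\Delta_i'g_j\|\le C2^{-j\sigma}c_j\min\{1,4^{j-i}\} .
\]
Since $0<\sigma<2$, we get $\|g_j\|_{\G^\sigma}\le Cc_j$. Summation over $j$
shows that $\gamma_m$ is bounded.

We now construct $\mathcal T$. Choose $0\le\eta\in C_c^\infty(1,2)$ with
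$\int\eta=1$. Choose $\vartheta\in\cS(\R^{n-1})$ such that convolution with
$\vartheta$ is the identity on frequencies $|\xi'|\le2$. Let $P_j$ be the
convolution with $4^j\eta(4^jt)\,2^{j(n-1)}\vartheta(2^jx')$. For
$g\in\G^\sigma$,
\[
 e_j\equiv\|g-P_jg\|\le C\int_{4^{-j}}^{2\cdot4^{-j}}\|\delta_hg\|\frac{dh}h
 +C\sum_{i>j}\|\Delta_i'g\| .
\]
Hence $\sum_j2^{j\sigma}e_j\le C\|g\|_{\G^\sigma}$. Now set
\[
 g_j=P_jg-P_{j-1}g=P_j(g-P_{j-1}g)-P_{j-1}(g-P_jg).
\]
The second expression gives
$\|\pt_t^i\N'^lg_j\|\le C2^{j(2i+l)}(e_j+e_{j-1})$ for $i\le1$ and $l\le4$.
The function $w_j=x_n^m\zeta(2^jx_n)g_j$ satisfies $w_j(0)=0$ and
$\gamma_mw_j=g_j$. Moreover
\[
 \int_0^\infty\big(\|w_j\|_{(2^{-j})}+4^{-j}\|\pt_tw_j\|_{(2^{-j})}\big)\,dt
 \le C2^{-j(m+1/p)}(e_j+e_{j-1}).
\]
By Lemma \ref{lem;B} (1), $\|w_j\|_{\E(\R_+)}\le C2^{j\sigma}(e_j+e_{j-1})$.
Thus $\mathcal Tg=\sum_jw_j$ defines a bounded linear map. Finally,
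$e_j\to0$ as $j\to\infty$, and $P_jg=0$ for $t\le4^{-j}$. So $\sum_jg_j=g$ in
$L^1_{\rm loc}([0,\infty);L^p)$, that is, $\gamma_m\mathcal Tg=g$.
\end{prf}

We next compare $\G^\sigma$ with the boundary classes of \cite{OS}.

\begin{prop}\label{prop;strict}
Let $1<p<\infty$, $-1+1/p<s\le0$ and $\theta=1-\frac m2-\frac1{2p}$. Then
\[
 Y=\dF^\theta_{1,1}(\R_+;\dB^s_{p,1}(\R^{n-1}))
 \cap L^1(\R_+;\dB^\sigma_{p,1}(\R^{n-1}))
\]
is continuously embedded in $\G^\sigma$, and $Y\ne\G^\sigma$.
\end{prop}

\begin{prf}{Proposition \ref{prop;strict}}
We have $\sigma/2=\theta+s/2$. As $s\le0$, this gives
$h^{-\sigma/2}\le2^{js}h^{-\theta}$ for $h\le4^{-j}$. Splitting the integral
in $h$ at $4^{-j}$, we obtain
\[
 \|\Delta_j'g\|_{\dF^{\sigma/2}_{1,1}(\R_+;L^p)}
 \le2^{js}\|\Delta_j'g\|_{\dF^\theta_{1,1}(\R_+;L^p)}
 +C2^{j\sigma}\|\Delta_j'g\| .
\]
Summation over $j$ gives the embedding.

If $Y=\G^\sigma$, the two norms are equivalent by the open mapping theorem.
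Test this on $g=\eta(\lambda t)\phi(x')$, with $\eta$ as above and
$0\ne\phi\in\cS_0(\R^{n-1})$. We get
\[
 \lambda^\theta\|\phi\|_{\dB^s_{p,1}}
 \le C\big(\lambda^{\theta+s/2}\|\phi\|_p+\|\phi\|_{\dB^\sigma_{p,1}}\big),
 \qquad\lambda>0 .
\]
Let $\lambda\to\infty$. For $s<0$ this is impossible. For $s=0$ it gives
$\|\phi\|_{\dB^0_{p,1}}\le C\|\phi\|_p$ on the dense subspace $\cS_0$ of
$L^p$. This contradicts $\dB^0_{p,1}\subsetneq L^p$.
\end{prf}

For $g\in\G^\sigma\setminus Y$, the solution of the heat equation with $f=0$
and $u_0=0$ lies in $\E(\R_+)$, but its trace is not in $Y$. So the trace
estimates \cite[Theorems 7.1 and 7.3]{OS} fail in this range. They become true
when the norm of $Y$ is replaced by that of $\G^\sigma$.

\section{Concluding remarks}

The following example shows that the continuity assumption of Proposition
\ref{prop;OS} (2) does not give a time global estimate.

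\begin{prop}\label{prop;growth}
Assume \eqref{qcond}. Let $A$ be a constant positive definite matrix and
$0<\mu<1$. There are $u_0\in C_c^\infty(\R^n_+)$ and a symmetric matrix
$b_*\in C_c^\infty(\R^n_+)$, with $A+b_*$ uniformly elliptic, such that the
following holds. The function $b(t,x)=b_*(x/\sqrt{1+t})$ belongs to
$BUC(\R_+;\dB^{n/q}_{q,1})$, and the solution of \eqref{P} with $f=0$ and
$g=0$ satisfies
\[
 \sup_{t\le T}\|u(t)\|_X\ge cT^{\kappa/2-\mu},\qquad T\ge1,
\]
for some $c>0$.
\end{prop}

\begin{prf}{Proposition \ref{prop;growth}}
Let $h$ be smooth and nondecreasing, with $h(z)=z$ for $0\le z\le1$ and
$h(z)=2$ for $z\ge3$. Put $\psi=(1+|y|^2)^{-\mu/2}$ and
$\Theta=\psi h(y_n)-\delta$. Choose $\delta>0$ so small that $\psi>2\delta$ on
$B_{10}$. Then $\Theta(e_n)>0$, and $\Sigma=\{\Theta\ge0\}$ is a compact
subset of $\R^n_+$. Since $y\cdot\N\psi\ge-\mu\psi$,
\[
 F\equiv\mu\Theta+\tfrac12y\cdot\N\Theta
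 \ge\tfrac\mu2\psi h+\tfrac12\psi y_nh'-\mu\delta .
\]
So $F>0$ at the points of $\Sigma$ where $y_n\le1$ or $\psi h>2\delta$.

At the other points of $\Sigma$ we have $|y|\ge10$. For a unit vector $e$, the
sign of $\pt_e^2\psi$ is that of $(\mu+2)(y\cdot e)^2-1-|y|^2$. Hence
$\pt_e^2\Theta>0$ at these points, with $e=y/|y|$ if $y_n\ge3$ and
$e=(y'/|y'|,0)$ if $y_n<3$.

In either case there is a positive definite matrix $M$ with
$F+M:\N^2\Theta>0$ near the given point. A partition of unity now gives
$b_*\in C_c^\infty(\R^n_+)$ such that $A+b_*$ is uniformly elliptic and
$F+(A+b_*):\N^2\Theta>0$ on $\Sigma$. This means that
\[
 w(t,x)=(1+t)^{-\mu}\,\Theta\big(x/\sqrt{1+t}\,\big)
\]
satisfies $Lw\le0$ wherever $w\ge0$.

By dilation invariance, $b$ and $\pt_tb$ are bounded in $\dB^{n/q}_{q,1}$.
Take $u_0\in C_c^\infty(\R^n_+)$ with $u_0\ge\Theta^+$. On each finite
interval $b$ has precompact range, so Lemma \ref{lem;local} gives
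$u\in\E_0(0,T)\cap\W(0,T)$. Apply Proposition \ref{prop;KS} (2) to $-u$ on
large half-balls if $m=0$, and to $-\tilde u$ on large balls if $m=1$. This
gives $u\ge0$. The same principle, applied to $w-u$ on a large half-ball,
gives $u\ge w$. Thus $\|u(T)\|_\infty\ge(1+T)^{-\mu}\Theta(e_n)$. The claim
follows from Lemma \ref{lem;decay}, whose constant does not depend on
$\mathcal K$.
\end{prf}

The rescaling $b(\lambda t,\sqrt\lambda x)$ moves this example into a fixed
time interval. So even for finite $T$, the constant in \eqref{main} cannot be
bounded in terms of $T$, $\nu$ and $\sup_t\|b(t)\|_{\dB^{n/q}_{q,1}}$ alone.
For the same reason, the constant in \cite[Theorem 1.2 (2)]{OS} must depend on
more than this norm of $b$.

Theorem \ref{thm;N} also covers the oblique condition $e\cdot\N u=g$ with a
constant vector $e=(e',1)$. The change of variables $y'=x'-x_ne'$, $y_n=x_n$
turns it into the Neumann condition and preserves Assumption \ref{A}. Finally,
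Section 5.2 relies on the maximum principle, so our proof is limited to scalar
equations of second order.

\end{document}
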